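\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\diver}{div}
\newcommand{\anorm}[2]{\|#1\|_{\underline L^2(#2)}}
\newcommand{\pnorm}[3]{\|#1\|_{\underline L^{#2}(#3)}}

\begin{document}

\title{Uniform Lipschitz estimates in quasiperiodic elliptic homogenization via almost periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Niu, Wang, Xu and Zhuge that elliptic equations with H\"older continuous quasiperiodic coefficients $A(\lambda x)$ satisfy an interior Lipschitz estimate independent of the frequency matrix $\lambda$. The proof combines the pigeonhole principle with the De Giorgi--Nash theorem, applied to differences of the solution along almost periods of the coefficients. It needs no correctors, effective equations, Fourier analysis or $W^{1,p}$ estimates. The only structure it uses is a bound on the metric entropy of the translates of the coefficient matrix, so it also covers coefficients with infinitely many unseparated scales and rapidly decaying amplitudes.
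\end{abstract}

\noindent{\bf Keywords.} quasiperiodic homogenization, Lipschitz estimate, almost periods, metric entropy

\noindent{\bf MSC2020.} 35B27, 35B65, 35J15.

\tableofcontents

\section{Introduction}

\subsection{Motivations}

Let $d\ge2$ and $N\ge1$. We study the gradient of solutions for the operators
\begin{equation*}
-\diver(A_\lambda\nabla),\qquad A_\lambda(x):=A(\lambda x),\qquad x\in\R^d,
\end{equation*}
where $A$ is periodic on $\R^N$ and $\lambda$ is any real $N\times d$ matrix. The multiscale coefficients $A(x/\eps_1,\dots,x/\eps_n)$ are a special case. The goal is a bound that does not depend on $\lambda$.

For one periodic scale, the uniform Lipschitz estimate is due to Avellaneda and Lin \cite{AL87}. The quantitative method of Armstrong and Smart \cite{ASm16} (see also \cite{S17}) extended it to almost-periodic coefficients with a rate of almost-periodicity \cite{AS16} and to several separated scales \cite{NSX20,NXZ25}. Without scale separation, Niu and Zhuge proved uniform H\"older estimates \cite{NZ23} and uniform $W^{1,p}$ estimates \cite{NZ24}, and they conjectured the Lipschitz estimate.

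Niu, Wang, Xu and Zhuge \cite{NWXZ26} recently proved this conjecture. Starting from the $W^{1,p}$ estimates of \cite{NZ24}, they analyze regularized correctors and flux correctors on the $N$-torus by two Littlewood--Paley decompositions. This yields an approximating constant-coefficient equation at each scale, and an excess decay iteration finishes the proof. We show that the theorem follows directly from textbook elliptic theory, without any of these steps.

\subsection{Assumptions and main results}

The hypotheses on $A:\R^N\to\R^{d\times d}$ are those of \cite{NWXZ26}. No symmetry is required.
\begin{itemize}
\item Ellipticity: for some $\Lambda\ge1$, at every point and for all $\zeta\in\R^d$,
\begin{equation}\label{eq:ell}
\zeta\cdot A\zeta\ge\Lambda^{-1}|\zeta|^2,\qquad |A\zeta|\le\Lambda|\zeta|.
\end{equation}
\item Periodicity:
\begin{equation}\label{eq:per}
A(\cdot+Z)=A\qquad\text{for all }Z\in\Z^N.
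\end{equation}
\item H\"older continuity: for some $\Lambda_1>0$ and $0<\alpha\le1$,
\begin{equation}\label{eq:hol}
|A(Y)-A(Y')|\le\Lambda_1|Y-Y'|^\alpha\qquad\text{for all }Y,Y'\in\R^N.
\end{equation}
\end{itemize}
We write $\pnorm{F}{p}{E}=(\fint_E|F|^p)^{1/p}$, $\|\cdot\|_\infty=\|\cdot\|_{L^\infty(\R^d)}$, and $[g]_{C^{0,\gamma}(E)}$ for the H\"older seminorm. The balls $B_R$ and $B_{R/2}$ have a common, arbitrary center. The following is \cite[Theorem 1.1]{NWXZ26}.

\begin{theorem}[Uniform Lipschitz estimate]\label{thm:main}
Assume \eqref{eq:ell}--\eqref{eq:hol}. Let $\lambda\in\R^{N\times d}$, $R>0$, $f\in L^p(B_R)$ with $p>d$, and $g\in C^{0,\gamma}(B_R;\R^d)$ with $0<\gamma\le1$. Every weak solution $u\in H^1(B_R)$ of
\begin{equation}\label{eq:pde}
-\diver(A_\lambda\nabla u)=f+\diver g\qquad\text{in }B_R
\end{equation}
satisfies
\begin{equation}\label{eq:lip}
\|\nabla u\|_{L^\infty(B_{R/2})}\le C\Big\{\anorm{\nabla u}{B_R}+R\pnorm{f}{p}{B_R}+R^\gamma[g]_{C^{0,\gamma}(B_R)}\Big\},
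\end{equation}
with $C=C(d,N,\Lambda,\Lambda_1,\alpha,p,\gamma)$.
\end{theorem}

Our proof uses a single feature of $A_\lambda$. For $a\in L^\infty(\R^d;\R^{d\times d})$ and $\eta>0$, let $\cN_a(\eta)$ be the least number of classes into which $\R^d$ can be partitioned so that
\begin{equation*}
\|a(\cdot+y)-a(\cdot+z)\|_\infty\le\eta\qquad\text{whenever $y$ and $z$ are in the same class.}
\end{equation*}
Thus $\log\cN_a$ is the metric entropy of the set of translates of $a$. It does not change when $a$ is translated or dilated. For $a=A_\lambda$ it is at most $C\log(2/\eta)$ for $\eta\le1$, whatever $\lambda$ is. Theorem \ref{thm:main} is therefore a special case of the next result.

\begin{theorem}[Coefficients of small entropy]\label{thm:entropy}
There is $\kappa=\kappa(d,\Lambda)>0$ with the following property. Suppose that $a:\R^d\to\R^{d\times d}$ is measurable, satisfies \eqref{eq:ell}, and
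\begin{equation}\label{eq:entropy}
\log\cN_a(\eta)\le K\eta^{-\kappa}\qquad\text{for }0<\eta\le1.
\end{equation}
Then the conclusion of Theorem \ref{thm:main} holds with $a$ in place of $A_\lambda$ and with $C=C(d,\Lambda,K,p,\gamma)$.
\end{theorem}

\paragraph{Comparison with earlier work.}
Two ideas are taken from \cite{NWXZ26}. The first is to measure the error at each scale by a modulus that is summable over scales but need not be monotone. The second is to count scales by comparing subset sums, a classical combinatorial device. It is applied in \cite[Lemma 3.1]{NWXZ26} to the frequencies $\lambda^Tn$, and we apply it to translations of $\R^d$. Dirichlet's approximation theorem had already been used to find approximate periodicity in \cite{NZ24}.

The use of differences of solutions along exact periods is due to Moser and Struwe \cite{MS92}, and it gives large-scale regularity for periodic equations in \cite{AKS23,S21}. Differences of approximate correctors under translations appear in \cite{S15,AGK16}. What we add is the count of scales that carry no almost period, and a packing argument that turns almost periods directly into a gradient bound.

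Like Theorem \ref{thm:main}, our argument is scalar. The authors of \cite{NWXZ26} note that their result extends to systems, whereas Lemma \ref{lem:DGN} below does not. We do not address their second theorem, on growth rates of correctors.

\subsection{Proof outline}

Let $Q_s=(-s,s)^d$. The averaged energy $\anorm{\nabla u}{Q_s}$ is trivially at most $3^{d/2}\anorm{\nabla u}{Q_{3s}}$. We show that, at most scales, the factor $3^{d/2}$ can be replaced by a factor close to $1$.

\paragraph{The gradient inherits almost periods.}
If $h$ is an almost period of the coefficients with $|h|\lesssim s$, then $u(\cdot+h)-u$ almost solves the homogeneous equation. By the De Giorgi--Nash theorem, its gradient is small on $Q_s$. So $Q_s$ and $h+Q_s$ carry nearly the same energy.

\paragraph{Packing.}
Suppose that $t$ is slightly larger than $2s$ and is an almost period in each coordinate direction. Then $3^d$ disjoint translates of $Q_s$ by almost periods fit into a cube barely larger than $Q_{3s}$. One of them carries at most a fraction $3^{-d}$ of the energy of that cube, and so, up to a small error, does $Q_s$.

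\paragraph{Combinatorial counting.}
By the pigeonhole principle, all but $d\log_2\cN_a(\eta)$ triadic scales contain an almost period of accuracy $\eta$. The errors are therefore summable, and the product of the factors over all scales is bounded.

\paragraph{Organization of the paper.}
The first two steps occupy Section \ref{sec:criterion}, and the third occupies Section \ref{sec:count}. Section \ref{sec:proof} deduces both theorems.

\section{A criterion for the Lipschitz estimate}\label{sec:criterion}

In this section and the next, $a:\R^d\to\R^{d\times d}$ is measurable and satisfies \eqref{eq:ell}. Unless stated otherwise, $C$ depends only on $d$ and $\Lambda$. Set $D_hv:=v(\cdot+h)-v$ and
\begin{equation*}
\mu(t):=\max_{1\le j\le d}\|D_{te_j}a\|_\infty,\qquad t>0.
\end{equation*}
The triangle inequality gives
\begin{equation}\label{eq:subadd}
\mu(nt)\le n\mu(t),\qquad \|D_{t\nu}a\|_\infty\le d\,\mu(t)
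\end{equation}
for integers $n\ge1$ and vectors $\nu\in\{-1,0,1\}^d$. Our modulus is
\begin{equation}\label{eq:omega}
\omega(r):=\inf_{\tau>0}\Big\{\frac{\tau}{r}+\frac{r}{\tau}\,\mu(\tau)\Big\},\qquad r>0.
\end{equation}
It is small when there is a step $\tau\ll r$ whose multiples up to $r$ are all almost periods. The choice $\tau=r$ shows that $\omega\le1+2\Lambda$.

The only regularity theorem we need is the following.

\begin{lemma}[De Giorgi--Nash]\label{lem:DGN}
There is $\beta=\beta(d,\Lambda)\in(0,1)$ such that, if $z\in H^1(Q_\rho)$ solves $\diver(a\nabla z)=0$ in $Q_\rho$ and $0<s\le\rho/4$, then
\begin{equation*}
\anorm{\nabla z}{Q_s}\le\frac Cs\Big(\frac s\rho\Big)^{\beta}\anorm{z}{Q_\rho}.
\end{equation*}
\end{lemma}

\begin{proof}
After rescaling, \cite[Theorem 8.24]{GT} states that $[z]_{C^{0,\beta}(Q_{\rho/2})}\le C\rho^{-\beta}\anorm{z}{Q_\rho}$. Combine this with Caccioppoli's inequality $\anorm{\nabla z}{Q_s}\le Cs^{-1}\anorm{z-z(0)}{Q_{2s}}$.
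\end{proof}

The next lemma transfers almost periods from $a$ to $\nabla u$.

\begin{lemma}\label{lem:inherit}
Let $u\in H^1(Q_{2\rho})$ solve $-\diver(a\nabla u)=\diver g$ in $Q_{2\rho}$, with $g$ bounded. If $0<s\le\rho/4$ and $h\in[-3s,3s]^d$, then
\begin{align*}
\anorm{\nabla D_hu}{Q_s}&\le C\Big(\frac s\rho\Big)^{\beta}\anorm{\nabla u}{Q_{2\rho}}\\
&\quad+C\Big(\frac\rho s\Big)^{d/2}\Big\{\|D_ha\|_\infty\anorm{\nabla u}{Q_{2\rho}}+\|D_hg\|_{L^\infty(Q_\rho)}\Big\}.
\end{align*}
\end{lemma}

\begin{proof}
The function $w=D_hu$ satisfies $\anorm{w}{Q_\rho}\le Cs\anorm{\nabla u}{Q_{2\rho}}$. Subtracting the equation from its translate, we get
\begin{equation*}
-\diver(a\nabla w)=\diver F\quad\text{in }Q_\rho,\qquad F:=(D_ha)\nabla u(\cdot+h)+D_hg.
\end{equation*}
Let $v\in H^1_0(Q_\rho)$ solve the same equation. By the energy estimate and Poincar\'e's inequality,
\begin{equation*}
\anorm{\nabla v}{Q_\rho}+\rho^{-1}\anorm{v}{Q_\rho}\le C\anorm{F}{Q_\rho}.
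\end{equation*}
Lemma \ref{lem:DGN} applies to $z=w-v$, and hence
\begin{align*}
\anorm{\nabla w}{Q_s}&\le\anorm{\nabla z}{Q_s}+\Big(\frac\rho s\Big)^{d/2}\anorm{\nabla v}{Q_\rho}\\
&\le\frac Cs\Big(\frac s\rho\Big)^{\beta}\Big\{s\anorm{\nabla u}{Q_{2\rho}}+\rho\anorm{F}{Q_\rho}\Big\}+C\Big(\frac\rho s\Big)^{d/2}\anorm{F}{Q_\rho}.
\end{align*}
Since $(\rho/s)^{1-\beta}\le(\rho/s)^{d/2}$, the lemma follows from the definition of $F$.
\end{proof}

From now on we fix $\sigma:=\beta/d\in(0,1/2)$.

\begin{proposition}\label{prop:criterion}
Suppose that $\sum_{k\ge0}\omega(3^{-k})^\sigma\le M$. Let $u\in H^1(Q_1)$ solve $-\diver(a\nabla u)=\diver g$ in $Q_1$, where $g\in C^{0,\gamma}(Q_1;\R^d)$ and $0<\gamma\le1$. Then
\begin{equation*}
\sup_{0<s\le1}\anorm{\nabla u}{Q_s}\le C(d,\Lambda,\gamma,M)\Big\{\anorm{\nabla u}{Q_1}+[g]_{C^{0,\gamma}(Q_1)}\Big\}.
\end{equation*}
\end{proposition}

\begin{proof}
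Write $[g]=[g]_{C^{0,\gamma}(Q_1)}$ and
\begin{equation*}
\Phi(r):=\sup_{r\le s\le1}\anorm{\nabla u}{Q_s}+[g].
\end{equation*}
We claim that, for $0<r\le1$ and $r/3\le s\le r$,
\begin{equation}\label{eq:claim}
\anorm{\nabla u}{Q_s}+[g]\le(1+C\delta^\sigma)\,\Phi(r),\qquad\text{where }\delta:=\omega(r)+r^\gamma.
\end{equation}
The claim gives $\Phi(r/3)\le(1+C\delta^\sigma)\Phi(r)$. Multiplying these inequalities for $r=1,3^{-1},3^{-2},\dots$, we obtain
\begin{equation*}
\sup_{0<r\le1}\Phi(r)\le\Phi(1)\exp\Big(C\sum_{k\ge0}\big\{\omega(3^{-k})^\sigma+3^{-k\gamma\sigma}\big\}\Big),
\end{equation*}
which proves the proposition.

If $\delta>4^{-d}$, then \eqref{eq:claim} follows from $\anorm{\nabla u}{Q_s}\le3^{d/2}\anorm{\nabla u}{Q_r}$. So assume $\delta\le4^{-d}$. In particular, $r\le r^\gamma\le\delta\le1/16$.

Since $\omega(r)<\delta$, there is $\tau>0$ with $\tau\le\delta r$ and $\mu(\tau)\le\delta\tau/r$. Let $t$ be the least integer multiple of $\tau$ with $t\ge2s$. Using $r\le3s$, $s\le r$ and \eqref{eq:subadd}, we find
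\begin{equation}\label{eq:t}
2s\le t\le2s+3\delta s\le3s,\qquad \mu(t)\le\frac t\tau\,\mu(\tau)\le3\delta.
\end{equation}

The $3^d$ cubes $t\nu+Q_s$, $\nu\in\{-1,0,1\}^d$, are disjoint and contained in $Q_{s+t}$. Hence there is a vector $h=t\nu$ such that
\begin{equation*}
\int_{h+Q_s}|\nabla u|^2\le3^{-d}\int_{Q_{s+t}}|\nabla u|^2.
\end{equation*}
By \eqref{eq:t}, we have $r\le3s\le s+t\le3(1+\delta)s\le1$. Dividing by $|Q_s|$, we deduce
\begin{equation}\label{eq:pack}
\anorm{\nabla u(\cdot+h)}{Q_s}+[g]\le(1+\delta)^{d/2}\,\Phi(r).
\end{equation}

Now apply Lemma \ref{lem:inherit} with this $h$ and with $\rho=\delta^{-1/d}s$. This is allowed because $\rho\ge4s$ and $\rho\le r^{1-\gamma/d}\le r^{1/2}\le1/4$. As $r\le2\rho\le1$, we have $\anorm{\nabla u}{Q_{2\rho}}+[g]\le\Phi(r)$. Moreover, \eqref{eq:subadd} and \eqref{eq:t} give
\begin{equation*}
\|D_ha\|_\infty\le3d\delta,\qquad\|D_hg\|_{L^\infty(Q_\rho)}\le Cr^\gamma[g]\le C\delta[g].
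\end{equation*}
Since $(s/\rho)^\beta=\delta^\sigma$ and $(\rho/s)^{d/2}=\delta^{-1/2}$, the lemma yields
\begin{equation}\label{eq:diff}
\anorm{\nabla u(\cdot+h)-\nabla u}{Q_s}\le C(\delta^\sigma+\delta^{1/2})\,\Phi(r)\le C\delta^\sigma\Phi(r).
\end{equation}
Adding \eqref{eq:pack} and \eqref{eq:diff} proves \eqref{eq:claim}.
\end{proof}

\section{Almost periods and a counting argument}\label{sec:count}

For $\eta>0$, consider the set of scales that contain no almost period of accuracy $\eta$:
\begin{equation*}
\cB_\eta:=\Big\{k\in\Z:\ \mu(\tau)>\eta\ \text{ for all }\tau\in\big(\tfrac12\,3^k,\tfrac32\,3^k\big)\Big\}.
\end{equation*}

\begin{lemma}\label{lem:count}
We have $\#\cB_\eta\le d\log_2\cN_a(\eta)$.
\end{lemma}

\begin{proof}
We may assume that $\cN_a(\eta)<\infty$. Fix a partition of $\R^d$ as in its definition, and a finite set $E\subset\cB_\eta$. For $S\subset E$, let $t_S=\sum_{k\in S}3^k$, and label $S$ by the $d$-tuple of classes containing $t_Se_1,\dots,t_Se_d$.

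Suppose that two different subsets $S,S'$ have the same label. Let $k$ be the largest integer that belongs to exactly one of them, say to $S$. Then $\tau=t_S-t_{S'}$ satisfies
\begin{equation*}
|\tau-3^k|<\sum_{j<k}3^j=\tfrac12\,3^k.
\end{equation*}
The equality of the labels gives $\mu(\tau)\le\eta$, which contradicts $k\in\cB_\eta$. So all labels are different, and $2^{\#E}\le\cN_a(\eta)^d$.
\end{proof}

\begin{corollary}\label{cor:sum}
The modulus \eqref{eq:omega} satisfies
\begin{equation*}
\sum_{k\in\Z}\omega(3^k)^\sigma\le C\sum_{n\ge0}3^{-n\sigma}\log\cN_a(9^{-n}).
\end{equation*}
\end{corollary}

\begin{proof}
Let $n\ge0$. If $k-n\notin\cB_{9^{-n}}$, there is $\tau\in(\frac12\,3^{k-n},\frac32\,3^{k-n})$ with $\mu(\tau)\le9^{-n}$. Inserting it in \eqref{eq:omega} gives
\begin{equation*}
\omega(3^k)\le\tfrac32\cdot3^{-n}+2\cdot3^n\cdot9^{-n}<4\cdot3^{-n}.
\end{equation*}
By Lemma \ref{lem:count}, the inequality $\omega(3^k)\ge4\cdot3^{-n}$ therefore holds for at most $d\log_2\cN_a(9^{-n})$ integers $k$. Assign to each $k$ with $\omega(3^k)>0$ the least $n\ge0$ for which this inequality holds. Then $\omega(3^k)\le C3^{-n}$, by minimality if $n\ge1$ and by $\omega\le1+2\Lambda$ if $n=0$. Summing over $n$ gives the result.
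\end{proof}

\section{Uniform Lipschitz estimates}\label{sec:proof}

It remains to rescale, to write $f$ as a divergence, and to bound the entropy of $A_\lambda$.

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Take $\kappa=\sigma/4$. We may assume that $p<\infty$. Fix $x_0\in B_{R/2}$ and put $\ell=R/(2\sqrt d)$, so that $x_0+Q_\ell\subset B_R$. Define
\begin{equation*}
(\tilde a,\tilde u,\tilde f,\tilde g)(x):=(a,\ \ell^{-1}u,\ \ell f,\ g)(x_0+\ell x).
\end{equation*}
Then $-\diver(\tilde a\nabla\tilde u)=\tilde f+\diver\tilde g$ in $Q_1$, and $\cN_{\tilde a}=\cN_a$. By Corollary \ref{cor:sum} and \eqref{eq:entropy}, the modulus $\omega$ of $\tilde a$ satisfies
\begin{equation*}
\sum_{k\in\Z}\omega(3^k)^\sigma\le CK\sum_{n\ge0}3^{-n\sigma/2}\le CK.
\end{equation*}

Let $\Gamma$ be the fundamental solution of $\Delta$, and set $G=\nabla\Gamma*(\tilde f\,\mathbf 1_{Q_1})$. Then $\diver G=\tilde f$ in $Q_1$. By homogeneity, $\|D_h\nabla\Gamma\|_{L^{p'}(\R^d)}=c\,|h|^{1-d/p}$, where $c=c(d,p)$ is finite because $d<p<\infty$. H\"older's inequality gives $[G]_{C^{0,1-d/p}(Q_1)}\le c\,\|\tilde f\|_{L^p(Q_1)}$.

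We can now apply Proposition \ref{prop:criterion} to $\tilde u$, with the vector field $\tilde g+G$ and the exponent $\min\{\gamma,1-d/p\}$. In the original variables, it gives
\begin{equation*}
\sup_{0<s\le\ell}\anorm{\nabla u}{x_0+Q_s}\le C\Big\{\anorm{\nabla u}{B_R}+R\pnorm{f}{p}{B_R}+R^\gamma[g]_{C^{0,\gamma}(B_R)}\Big\},
\end{equation*}
with $C=C(d,\Lambda,K,p,\gamma)$. Since $x_0\in B_{R/2}$ is arbitrary, \eqref{eq:lip} follows from the Lebesgue differentiation theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $0<\eta\le1$, divide $[0,1)^N$ into $m^N$ cubes of side $1/m$, where $m=\lceil\sqrt N(\Lambda_1/\eta)^{1/\alpha}\rceil$. Classify each $y\in\R^d$ by the cube that contains $\lambda y$ modulo $\Z^N$. If $y$ and $z$ are in the same class, then \eqref{eq:per} and \eqref{eq:hol} give
\begin{equation*}
\|A_\lambda(\cdot+y)-A_\lambda(\cdot+z)\|_\infty\le\Lambda_1(\sqrt N/m)^\alpha\le\eta.
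\end{equation*}
Consequently,
\begin{equation}\label{eq:qp}
\log\cN_{A_\lambda}(\eta)\le N\log\big\lceil\sqrt N(\Lambda_1/\eta)^{1/\alpha}\big\rceil.
\end{equation}
Thus \eqref{eq:entropy} holds with $K=K(d,N,\Lambda,\Lambda_1,\alpha)$, independently of $\lambda$, and Theorem \ref{thm:entropy} applies.
\end{proof}

We close with an application of Theorem \ref{thm:entropy} beyond the quasiperiodic class.

\begin{remark}[Infinitely many scales]
Let $\eps_1,\eps_2,\ldots$ be arbitrary positive numbers, and suppose that
\begin{equation*}
a(x)=\sum_{j\ge1}A_j(x/\eps_1,\dots,x/\eps_j)
\end{equation*}
satisfies \eqref{eq:ell}. Assume that $A_j$ is $\Z^{jd}$-periodic and that $\sup|A_j|+[A_j]_{C^{0,\alpha}}\le Lj^{-P}$, with $P>1+1/\kappa$. Then \eqref{eq:lip} holds with a constant independent of the $\eps_j$.

Indeed, for $0<\eta\le1$, there is $n\le C\eta^{-1/(P-1)}$ such that the terms with $j>n$ have total size at most $\eta/4$. The sum of the first $n$ terms is quasiperiodic, with $N=nd$ and $\Lambda_1=L\sum_jj^{-P}$. Applying \eqref{eq:qp} to it with accuracy $\eta/2$, we get
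\begin{equation*}
\log\cN_a(\eta)\le C\eta^{-1/(P-1)}\log(2/\eta),\qquad C=C(d,L,P,\alpha),
\end{equation*}
which implies \eqref{eq:entropy}. Shen, Xu and Zhuge \cite{SXZ26} proved Lipschitz estimates for coefficients of this type under a weaker decay assumption, but with a scale-separation condition.
\end{remark}

\end{document}
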